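\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Alesker--Verbitsky conjecture on homogeneous quotients]
{The Alesker--Verbitsky conjecture on compact homogeneous quotients}
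\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An HKT metric is the analogue of a K\"ahler metric on a hypercomplex manifold. The Alesker--Verbitsky conjecture predicts that the quaternionic Monge--Amp\`ere equation has a smooth solution on every compact HKT manifold with holomorphically trivial canonical bundle. We prove it for all compact quotients of homogeneous hypercomplex manifolds with compact isotropy. Neither the metric nor the right-hand side is assumed invariant. Using top exterior powers of invariant forms, we show that the adjoint representation of the transitive group is distal. Determinant inequalities at midpoints, together with slowly varying norms on the Lie algebra, then give the second order estimate. The method also solves the equation for every hyperhermitian metric on a hypercomplex nilmanifold or a Joyce manifold, and on every compact HKT manifold whose Obata holonomy is distal.
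\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{hypercomplex structure} on a connected manifold $M$ of real dimension $4n$ is a pair $(I,J)$ of anticommuting integrable complex structures. Types of forms refer to $I$. A metric which is Hermitian for both $I$ and $J$ is called \emph{hyperhermitian}. It is encoded by a positive $(2,0)$-form $\Omega$, and it is an \emph{HKT metric} if $\partial\Omega=0$; see \cite{GP}. Alesker and Verbitsky \cite{AV} introduced the quaternionic Monge--Amp\`ere equation
\begin{equation}\label{eq:ma}
(\Omega+\partial\partial_J\varphi)^n=e^{F+b}\,\Omega^n,
\qquad \Omega+\partial\partial_J\varphi>0,
\end{equation}
where $F$ is given, and the unknowns are a real function $\varphi$ and a real constant $b$. We say that \eqref{eq:ma} is \emph{solvable for $\Omega$} if it has a smooth solution for every $F\in C^\infty(M,\R)$. The Alesker--Verbitsky conjecture, a quaternionic form of the Calabi conjecture, asserts that this is so whenever $M$ is compact, $\Omega$ is HKT, and the canonical bundle of $(M,I)$ is holomorphically trivial. The equation is linear for $n=1$, and we assume throughout that $n\geq2$.

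The uniform estimate is well understood. It was obtained in \cite{AV} under the hypotheses of the conjecture, in \cite{AS,Sr1} for all compact HKT manifolds, and in \cite{Sr2} for all hyperhermitian metrics. What is missing is the second order estimate. For flat hyperk\"ahler manifolds it was proved by Alesker \cite{A13}, and for all hyperk\"ahler manifolds by Dinew--Sroka \cite{DS}. For locally conformally hyperk\"ahler manifolds, the equation was recently solved by Gentili--Vezzoni \cite{GV2}. For locally flat HKT manifolds, Gentili--Trusiani--Vezzoni \cite{GTV} constructed continuous solutions.

The basic non-hyperk\"ahler manifolds satisfying the hypotheses of the conjecture are the nilmanifolds with an abelian hypercomplex structure \cite{BDV}. In real dimension $8$, Gentili--Vezzoni \cite{GV1} solved the equation on them for data with a torus symmetry. For arbitrary $F$, we know of no earlier proof of the conjecture on a manifold which carries no hyperk\"ahler metric.

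We work in the following setting. Let $G$ be a connected real Lie group, $K\subset G$ a compact subgroup, and suppose that $X=G/K$ has a $G$-invariant hypercomplex structure. If a discrete subgroup $\Gamma\subset G$ acts freely and cocompactly on $X$, we call $M=\Gamma\backslash G/K$, with the induced hypercomplex structure, a \emph{compact homogeneous quotient}. Our main result settles the conjecture for these manifolds.

\begin{theorem}\label{thm:main}
Let $M$ be a compact homogeneous quotient whose canonical bundle is holomorphically trivial. Then \eqref{eq:ma} is solvable for every HKT form $\Omega$ on $M$. No invariance is required of $\Omega$, of $F$, or of the trivialization.
\end{theorem}

The proof has an analytic part and an algebraic part. Call a group of linear transformations \emph{distal} if it preserves a filtration by subspaces and a Euclidean product on each successive quotient. By \cite{CG}, this is equivalent to all eigenvalues of all its elements having modulus one. Recall also that the \emph{Obata connection} is the unique torsion-free connection for which $I$ and $J$ are parallel. The analytic part reads as follows.

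\begin{theorem}\label{thm:distal}
Let $\Omega$ be a hyperhermitian form on a compact hypercomplex manifold $M$. Then \eqref{eq:ma} is solvable for $\Omega$ in each of the following cases.
\begin{enumerate}
\item[(a)] $M=\Gamma\backslash G/K$ is a compact homogeneous quotient, and $\Ad(\Gamma)$ is distal on the Lie algebra of $G$.
\item[(b)] $\Omega$ is HKT, and the holonomy group of the Obata connection is distal.
\end{enumerate}
\end{theorem}

Case (a) requires neither the HKT condition nor a trivial canonical bundle. It covers every hypercomplex nilmanifold, and the compact homogeneous manifolds of Joyce \cite{J}, such as $\operatorname{SU}(3)$. Case (b) requires no homogeneity. It contains the theorem of \cite{DS}, in which the filtration has one step, and it applies to the torus bundles over hyperk\"ahler manifolds of \cite{Sw}. The algebraic part is an invariant statement, for which no lattice is needed.

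\begin{theorem}\label{thm:invariant}
Let $G$ be a connected unimodular real Lie group acting effectively on $X=G/K$, with $K$ compact. Suppose that $X$ has an invariant hypercomplex structure and an invariant HKT form $\Omega$ such that $\Omega^n$ is parallel for the Obata connection. Then $\Ad(G)$ is distal.
\end{theorem}

The main geometric motivation for the conjecture is the existence of balanced HKT metrics \cite{V2}. In this direction we obtain the following.

\begin{corollary}\label{cor:balanced}
Let $(M,\Omega)$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:distal}(b). Then the slice
$$
\mathcal S(\Omega)=\{\Omega+\partial\partial_J\varphi>0:\ \varphi\in C^\infty(M,\R)\}
$$
contains exactly one balanced metric. It is the unique minimizer of the Riemannian volume on the slice.
\end{corollary}

We do not prove the conjecture for arbitrary compact manifolds. By Theorem \ref{thm:distal}(b), a counterexample would need an Obata holonomy transformation with an eigenvalue off the unit circle.

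Our setting comes from the proof by Cao and Chen \cite{CC} of the Streets--Tian conjecture on homogeneous quotients, which builds on Kwong \cite{Kw}. They control top exterior powers of invariant closed forms through unimodularity, and they pass from a determinant to a trace by evaluating at a midpoint. We use their formal Stokes identity to prove Theorem \ref{thm:invariant}, and midpoint inequalities resembling their second step appear in the proof of Theorem \ref{thm:distal}. Our slice is infinite-dimensional, so the midpoint inequalities have to be applied at the maximum of a test function. The usual logarithmic test function produces third order terms which cannot be absorbed, as explained in \cite{DS}. A test function without the logarithm, as in \cite{A13,DS}, tolerates only errors which are small compared with the reciprocal of the oscillation of $\varphi$. The new observation is that distality makes these errors as small as we wish.

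Several other ingredients have precedents. Midpoints of translates by automorphisms were used on the ball by Bedford--Taylor \cite{BT}. Lemma \ref{lem:transverse} is related to the transitivity theorem of Goldman--Hirsch \cite{GH} for volume-preserving affine actions, and the homotopy argument in Lemma \ref{lem:levi} follows Onishchik \cite{On}. Lemma \ref{lem:weights} rests on Verbitsky's Hodge theory \cite{V1}, and its use resembles the treatment of solvable K\"ahler groups in \cite{AN}.

Section \ref{sec:prelim} sets up the notation and the pointwise inequalities. Section \ref{sec:invariant} studies invariant forms. The three theorems are proved in Section \ref{sec:proof} and the corollary in Section \ref{sec:representative}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

Let $\nabla$ be the Obata connection. The words ``parallel'' and ``geodesic'' refer to $\nabla$ unless another connection is named. Put $E=T^{1,0}M$ and $jZ=J\overline Z$ for $Z\in E$, so that $j$ is antilinear and $j^2=-1$. For a $(p,0)$-form $\beta$, put
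$$
\beta^\dagger(Z_1,\ldots,Z_p)=\overline{\beta(jZ_1,\ldots,jZ_p)}.
$$
This operation is antilinear and multiplicative, and $\beta^{\dagger\dagger}=(-1)^p\beta$. A form is called \emph{real} if $\beta^\dagger=\beta$. Real $(2,0)$-forms $\chi$ correspond to real symmetric tensors $g_\chi$ invariant under $I$ and $J$, by $\chi(Z,W)=g_\chi(JZ,W)$. Inequalities between real forms refer to these tensors. For a nonzero $(1,0)$-form $\alpha$, the form $-\alpha\wedge\alpha^\dagger$ is real, semipositive and nonzero.

Relative to a positive form $\Omega$, a real form $\chi$ has real eigenvalues $\lambda_1,\ldots,\lambda_n$, and $(\Omega+t\chi)^n=\prod_i(1+t\lambda_i)\,\Omega^n$. We write $\tr_\Omega\chi$ for their sum and $\det_\Omega\chi$ for their product. The function $\log\det_\Omega$ is concave on positive forms. Comparing the coefficients of $t$ and $t^2$, we see that
\begin{equation}\label{eq:hr}
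\chi\wedge\Omega^{n-1}=0
\quad\Longrightarrow\quad
n(n-1)\,\chi^2\wedge\Omega^{n-2}=-\Bigl(\sum_i\lambda_i^2\Bigr)\Omega^n .
\end{equation}

If $e_a$ is a frame of $E$ with dual coframe $e^a$, the two differentials on $(p,0)$-forms are
$$
\partial\beta=\sum_a e^a\wedge\nabla_{e_a}\beta,
\qquad
\partial_J\beta=-\sum_a e^a\wedge\nabla_{Je_a}\beta .
$$
The coframe $(e^a)^\dagger$ is dual to the frame $-je_a$, and hence
\begin{equation}\label{eq:dagger}
(\partial\beta)^\dagger=-\partial_J\beta^\dagger,
\qquad
(\partial_J\beta)^\dagger=\partial\beta^\dagger .
\end{equation}
In particular, an HKT form is also $\partial_J$-closed. For a real vector $v$, put
$$
\Delta_v=\tfrac12\bigl(\nabla^2_{v,v}+\nabla^2_{Iv,Iv}+\nabla^2_{Jv,Jv}+\nabla^2_{IJv,IJv}\bigr).
$$
If $u$ is a real function, then $\partial\partial_Ju$ is the real form corresponding to $v\mapsto\Delta_vu$.

For $\zeta\in\C$, define $\iota_\zeta:E\to TM\otimes\C$ by $\iota_\zeta Z=Z-\zeta JZ$, and let $E_\zeta$ be its image. For $\zeta\neq\zeta'$, the subbundles $E_\zeta$ and $E_{\zeta'}$ are complementary. Since $\iota_\zeta$ is parallel and $\nabla$ is torsion-free, $E_\zeta$ is involutive, and every complex form $\sigma$ satisfies
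\begin{equation}\label{eq:pencil}
\iota_\zeta^*d\sigma=(\partial+\zeta\partial_J)\,\iota_\zeta^*\sigma .
\end{equation}
It follows that $\partial$ and $\partial_J$ anticommute and have square zero.

We use two inequalities at midpoints. The first resembles the midpoint estimate of \cite{CC}.

\begin{lemma}\label{lem:midpoint}
Let $\Omega$ and $\chi$ be positive forms at a point.
\begin{enumerate}
\item[(i)] $\tr_\Omega\chi\leq\det_\Omega\chi\cdot\exp(\tr_\chi\Omega)$.
\item[(ii)] If $\chi_t$ is a smooth curve of positive forms with $\chi_0=\chi$, and $\psi(t)=\log\det_\Omega\chi_t$, then $\tr_\chi\dot\chi_0=\dot\psi(0)$ and $\tr_\chi\ddot\chi_0\geq\ddot\psi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from
$$
1+\sum_i\lambda_i\leq 2^n\det\nolimits_\Omega\frac{\Omega+\chi}2
=\prod_i\lambda_i\cdot\prod_i(1+\lambda_i^{-1}).
$$
The equality in (ii) is the formula for the derivative of a determinant. For the midpoint $m_t=\frac12(\chi_t+\chi_{-t})$, concavity gives
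$$
\tfrac12\bigl(\psi(t)+\psi(-t)\bigr)-\psi(0)\leq\log\det\nolimits_\chi m_t\leq\tr_\chi m_t-n .
$$
Divide by $t^2$ and let $t\to0$.
\end{proof}

We also need the known uniform estimate.

\begin{lemma}[\cite{AS,Sr1} for HKT forms, \cite{Sr2} in general]\label{lem:uniform}
Let $\Omega$ be a hyperhermitian form on a compact hypercomplex manifold. If $\varphi$ is smooth, $\Omega+\partial\partial_J\varphi>0$ and $(\Omega+\partial\partial_J\varphi)^n=e^f\Omega^n$, then $\sup\varphi-\inf\varphi$ is bounded in terms of the hyperhermitian manifold and $\sup|f|$.
\end{lemma}

The last lemma of this section is used only for Theorem \ref{thm:distal}(b). Compare the computations in \cite{DS}.

\begin{lemma}\label{lem:symmetry}
If $g$ is an HKT metric, then $(\Delta_yg)(v,v)=(\Delta_vg)(y,y)$ for all real vectors $y,v$ at a point.
\end{lemma}

\begin{proof}
Let $\Omega$ be the form of $g$. For $Z_i\in E$, put
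$$
T(Z_1,Z_2,Z_3,Z_4)=\bigl(\nabla^2_{Z_2,JZ_1}\Omega-\nabla^2_{Z_1,JZ_2}\Omega\bigr)(Z_3,Z_4).
$$
This tensor is skew in each pair of arguments. We claim that its cyclic sum over $Z_2,Z_3,Z_4$ vanishes. The second term contributes zero because $\partial_J\Omega=0$. Commuting the derivatives in the first term and using $\partial\Omega=0$, we are left, up to sign, with the cyclic sum of
$$
\Omega(S(Z_2,Z_3),Z_4)-\Omega(S(Z_2,Z_4),Z_3),
\qquad S(Z,W)=R(Z,JZ_1)W,
$$
where $R$ is the curvature of $\nabla$. Since $R(Z,W)JZ_1$ has type $(0,1)$, the $(1,0)$-part of the first Bianchi identity says that $S$ is symmetric. This proves the claim.

Thus $T$ has the symmetries of a Riemann tensor, and so $T(Z_1,Z_2,Z_3,Z_4)=T(Z_3,Z_4,Z_1,Z_2)$. For $Z=y-\sqrt{-1}Iy$ and $W=v-\sqrt{-1}Iv$, we have
$$
T(Z,jZ,W,jW)=\bigl(\nabla^2_{J\overline Z,JZ}g+\nabla^2_{Z,\overline Z}g\bigr)(W,\overline W),
$$
whose real part is $4(\Delta_yg)(v,v)$.
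\end{proof}

\section{Invariant forms and averaging}\label{sec:invariant}

Let $X=G/K$ carry an invariant hypercomplex structure, and let $\fg$ and $\fk$ be the Lie algebras of $G$ and $K$. The Obata connection is invariant, by uniqueness. When $G$ is unimodular, we have the \emph{formal Stokes identity} of \cite[Section 3]{CC}: every invariant form of degree $\dim_\R X-1$ is closed.

Let $\Omega$ be an invariant hyperhermitian form. Since $\Omega^n$ is real, $\nabla\Omega^n=\theta\otimes\Omega^n$ for an invariant real-valued $1$-form $\theta$. Put $\alpha=\theta^{1,0}$, so that $d\overline\Omega{}^n=\alpha\wedge\overline\Omega{}^n$. If $G$ is unimodular, the formal Stokes identity for $\beta\wedge\overline\Omega{}^n$ gives
\begin{equation}\label{eq:stokes}
\partial\beta=-\alpha\wedge\beta
\qquad\text{for every invariant $(2n-1,0)$-form }\beta .
\end{equation}

The averaging in the next lemma is that of \cite{FG,Kw}. For solvmanifolds, compare \cite{GTa}.

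\begin{lemma}\label{lem:average}
Suppose that a compact homogeneous quotient $M=\Gamma\backslash G/K$ admits an HKT metric and has holomorphically trivial canonical bundle. Then $G$ is unimodular, and $X$ has an invariant HKT form $\Omega$ with $\nabla\Omega^n=0$.
\end{lemma}

\begin{proof}
The space $\Gamma\backslash G$ is compact. Hence $G$ is unimodular, and $\Gamma\backslash G$ has a right-invariant probability measure. Lift an HKT form from $M$ to $X$, pull it back by $a\in G$, and integrate over $\Gamma a\in\Gamma\backslash G$. The result $\Omega$ is invariant, real, positive and $\partial$-closed, and it descends to $M$.

Let $u\,\Omega^n$ be a nowhere vanishing holomorphic form on $M$. Then $\overline\partial u+u\overline\alpha=0$. Locally, $\alpha=-\partial\log\overline u$, and $\alpha^\dagger=\partial_J\log u$ by \eqref{eq:dagger}. Taking $\beta=\alpha^\dagger\wedge\Omega^{n-1}$ in \eqref{eq:stokes} and passing to real parts, we get
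$$
\tr_\Omega\partial\partial_J\log|u|=\tr_\Omega(-\alpha\wedge\alpha^\dagger).
$$
The right-hand side is a nonnegative constant. The left-hand side is nonpositive at a maximum of $|u|$. Hence $\alpha=0$, and so $\theta=0$.
\end{proof}

For the rest of this section, $G$, $K$ and $\Omega$ are as in Theorem \ref{thm:invariant}. Since the action is effective and $K$ is compact, the Killing form $\kappa$ of $\fg$ is negative definite on $\fk$. Let $\fp_\zeta\subset\fg_\C$ be the preimage of the fibre of $E_\zeta$ at $eK$. It is a subalgebra because $E_\zeta$ is invariant and involutive. For $\zeta\neq\zeta'$,
$$
\fp_\zeta+\fp_{\zeta'}=\fg_\C,\qquad \fp_\zeta\cap\fp_{\zeta'}=\fk_\C .
$$
Let $\mathbf G$ be the simply connected complex Lie group with Lie algebra $\fg_\C$.

\begin{lemma}\label{lem:transverse}
If $\zeta\neq\zeta'$, then $\fp_\zeta+\Ad(a)\fp_{\zeta'}=\fg_\C$ for every $a\in\mathbf G$.
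\end{lemma}

\begin{proof}
The parallel map $TX\otimes\C\to E$ given by $Z+JW\mapsto W+\zeta Z$, for $Z,W\in E$, has kernel $E_\zeta$. The pullback $\Theta_\zeta$ of $\Omega^n$ under this map is invariant and parallel, hence closed. Regard it as a $2n$-form on $\fg_\C$ with kernel $\fp_\zeta$. By Cartan's formula, it is invariant under $\ad\fp_\zeta$. Thus $\fp_\zeta$ acts on $\fg_\C/\fp_\zeta$ with trace zero. As $\fg$ is unimodular, so is $\fp_\zeta$.

Write $\fp=\fp_\zeta$, $\fq=\fp_{\zeta'}$ and $r=\dim\fk$. Let $P$ and $Q$ be the simply connected groups with Lie algebras $\fp$ and $\fq$. They map to $\mathbf G$, and $P\times Q$ acts on $\mathbf G$ by $(p,q)\cdot a=paq^{-1}$. A volume element on the unimodular algebra $\fp$ gives a $P$-equivariant isomorphism $\Lambda^{2n}\fp^*\cong\Lambda^r\fp$. Define
$$
w(a)=\bigl(\Ad(a^{-1})^*\Theta_{\zeta'}\bigr)\big|_{\fp}\in\Lambda^r\fp .
$$
Then $w(a)\neq0$ exactly when $\fp+\Ad(a)\fq=\fg_\C$, and $w(paq^{-1})=\Ad(p)w(a)$.

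Extend $\kappa$ to a complex bilinear form on $\Lambda^r\fp$; for $r=0$ this is the product on $\C$. The holomorphic function $\kappa(w,w)$ is invariant under $P\times Q$. The orbit of $e$ is open, so this function is constant on $\mathbf G$. Its value is nonzero, because $w(e)$ spans $\Lambda^r\fk_\C$ and $\kappa$ is nondegenerate on $\fk_\C$. Therefore $w$ vanishes nowhere.
\end{proof}

\begin{lemma}\label{lem:levi}
The algebra $[\fk,\fk]$ is a Levi subalgebra of $\fg$.
\end{lemma}

\begin{proof}
The semisimple subalgebras of $\fg_\C$ fall into finitely many $\mathbf G$-conjugacy classes, by Malcev's theorem and \cite{Ri}. Choose $\zeta\neq\zeta'$ such that $\fp=\fp_\zeta$ and $\fq=\fp_{\zeta'}$ have conjugate Levi subalgebras. By Lemma \ref{lem:transverse}, all orbits of $P\times Q$ in $\mathbf G$ are open, so the action is transitive. Its isotropy algebras $\fp\cap\Ad(a)\fq$ are thus all isomorphic to $\fk_\C$. One of them contains a Levi subalgebra of $\fp$. Comparing dimensions, we see that $\fs=[\fk_\C,\fk_\C]$ is a Levi subalgebra of both $\fp$ and $\fq$.

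Let $S$ be the simply connected group with Lie algebra $\fs$, and let $N\subset P\times Q$ be the stabilizer of $e$. Simply connected solvable groups are contractible. Hence the natural maps from $S$ to $P$, $Q$ and $N$ induce isomorphisms on $\pi_i$ for $i\geq2$. For $i\geq3$, the fibration $N\to P\times Q\to\mathbf G$ therefore gives an exact sequence
$$
0\to\pi_i(S)\to\pi_i(S)\oplus\pi_i(S)\to\pi_i(\mathbf G)\to0,
$$
in which the first map is the diagonal. So $S\to\mathbf G$ induces isomorphisms on $\pi_i$ for $i\geq3$. Both groups have $\pi_1=\pi_2=0$, and thus this map is a homotopy equivalence.

A simply connected complex Lie group is homotopy equivalent to a compact group, whose real dimension is the complex dimension of a Levi subalgebra. Homotopy equivalent closed manifolds have the same dimension. Hence $\fs$ has the dimension of a Levi subalgebra of $\fg_\C$, and so it is one.
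\end{proof}

The HKT condition enters in the following lemma. By the \emph{weights} of a complex Lie algebra we mean the characters of the one-dimensional composition factors of its adjoint representation. They are finite in number.

\begin{lemma}\label{lem:weights}
Suppose that $K=\{e\}$. Let $\zeta\in\C$ and $\delta=\partial+\zeta\partial_J$. Let $\nu,\xi$ be invariant $(1,0)$-forms such that
$$
\delta\nu=0,\qquad \delta\xi+\nu\wedge\xi=0,\qquad \nu\wedge\xi\neq0 .
$$
Then $\nu=\iota_\zeta^*(\mu-\overline\mu)$ for some weight $\mu$ of $\fp_0$, regarded as a $(1,0)$-form.
\end{lemma}

\begin{proof}
Put $\delta'=\partial_J-\overline\zeta\partial$. The differentials $\delta$ and $\delta'$ anticommute and annihilate $\Omega$. By \eqref{eq:dagger}, $(\delta'\beta)^\dagger=\delta\beta^\dagger$ and $(\delta\beta)^\dagger=-\delta'\beta^\dagger$. By \eqref{eq:stokes} with $\alpha=0$ and \eqref{eq:dagger}, both vanish on invariant $(2n-1,0)$-forms.

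We first show that, for invariant $(1,0)$-forms $\rho$ and $\eta$ with $\delta\rho=\delta'\rho=0$,
\begin{equation}\label{eq:claim}
\delta\eta+\rho\wedge\eta=0,\quad \rho^\dagger\wedge\eta\wedge\Omega^{n-1}=0
\quad\Longrightarrow\quad
\delta'\eta+\rho^\dagger\wedge\eta=0 .
\end{equation}
Put $\gamma=\delta'\eta+\rho^\dagger\wedge\eta$. Then $\gamma\wedge\Omega^{n-1}=\delta'(\eta\wedge\Omega^{n-1})=0$. The operators $\delta+\rho\wedge$ and $\delta'+\rho^\dagger\wedge$ anticommute, so $\delta\gamma=-\rho\wedge\gamma$. Also $\gamma^\dagger=\delta\eta^\dagger-\rho\wedge\eta^\dagger$. Consequently
$$
\gamma\wedge\gamma^\dagger\wedge\Omega^{n-2}=\delta\bigl(\gamma\wedge\eta^\dagger\wedge\Omega^{n-2}\bigr)=0 .
$$
Write $\gamma=\gamma_1+\sqrt{-1}\gamma_2$ with $\gamma_1,\gamma_2$ real. Both have trace zero, and $\gamma\wedge\gamma^\dagger=\gamma_1^2+\gamma_2^2$. Now \eqref{eq:hr} gives $\gamma=0$, which proves \eqref{eq:claim}.

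Taking $(\rho,\eta)=(0,\nu)$, we get $\delta'\nu=0$. Since $\nu^\dagger\wedge\nu\wedge\Omega^{n-1}\neq0$, we may subtract a multiple of $\nu$ from $\xi$ to arrange that $\nu^\dagger\wedge\xi\wedge\Omega^{n-1}=0$. Taking $(\rho,\eta)=(\nu,\xi)$, we then get $\delta'\xi+\nu^\dagger\wedge\xi=0$.

Set $\mu=(\nu-\zeta\nu^\dagger)/(1+|\zeta|^2)$. Then $\partial\mu=\partial_J\mu=0$ and
$$
\nu=\mu+\zeta\mu^\dagger=\iota_\zeta^*(\mu-\overline\mu).
$$
In particular $\mu\neq0$. Linear combinations of the two equations for $\xi$ give
$$
\partial\xi+\mu\wedge\xi=0,\qquad \partial_J\xi+\mu^\dagger\wedge\xi=0 .
$$
By the second equation, $\xi$ is not a multiple of $\mu$. The first, together with $\partial\mu=0$, says that $\xi\circ\ad_x=\mu(x)\xi-\xi(x)\mu$ and $\mu\circ\ad_x=0$ on $\fp_0$ for all $x\in\fp_0$. Hence $\mu$ is a weight of $\fp_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

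We begin with the a priori estimates. Let $M$ be compact, with a hyperhermitian metric $g$ and its form $\Omega$. Let $\varphi$ be a smooth function such that
\begin{equation}\label{eq:apriori}
\Omega_\varphi:=\Omega+\partial\partial_J\varphi>0,\qquad \Omega_\varphi^n=e^f\Omega^n,\qquad \inf\varphi=1 .
\end{equation}
By Lemma \ref{lem:uniform}, $\varphi\leq B$ for a uniform constant $B$. Here \emph{uniform} means depending only on the fixed geometric data and on a bound for $\|f\|_{C^2}$. The letter $C$ denotes positive uniform constants. Let $g_\varphi$ be the metric of $\Omega_\varphi$, and write
$$
\tr=\tr_{\Omega_\varphi},\qquad \tau=\tr\Omega,\qquad Lu=\tr\partial\partial_Ju,\qquad
|\partial u|^2=\tr(\partial u\wedge\partial_Ju)=\tfrac12|du|^2_{g_\varphi}.
$$
Then $L\varphi=n-\tau$ and $\tau\geq ne^{-f/n}\geq1/C$. By Lemma \ref{lem:midpoint}(i),
\begin{equation}\label{eq:trace}
g_\varphi\leq e^{f+\tau}g .
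\end{equation}

Let $V\to M$ be a real vector bundle with a connection $D$. For $y\in V_x$, the \emph{radial extension} of $y$ is the local section $Y$ obtained by $D$-parallel transport along the geodesics issuing from $x$.

\begin{lemma}\label{lem:slow}
Suppose that $D$ has distal holonomy. For every $\varepsilon>0$ there is a Euclidean metric on $V$ with the following property. For every $x\in M$ and nonzero $y\in V_x$, with radial extension $Y$, the function $\ell=\log|Y|$ satisfies
$$
\partial\partial_J\ell\leq\varepsilon\Omega,\qquad \partial\ell\wedge\partial_J\ell\leq\varepsilon\Omega\qquad\text{at }x .
$$
\end{lemma}

\begin{proof}
There is a $D$-parallel filtration $0=V_0\subset\dots\subset V_s=V$ with a parallel metric $h_i$ on each $V_i/V_{i-1}$. Choose a smooth splitting $V\cong\bigoplus_iV_i/V_{i-1}$. Then $D=D'+A$, where $D'$ preserves each summand and its metric, and the endomorphism-valued $1$-form $A$ maps $V_i$ into $V_{i-1}$. The covariant derivative $D'A$, formed with $D'$ and $\nabla$, has the same property. For $0<t\leq1$, the metric $\bigoplus_it^{-2i}h_i$ is $D'$-parallel, and in this metric the operator norms of $A$ and $D'A$ are $O(t)$.

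Along a geodesic from $x$ with $g$-unit initial velocity $v$, the first two $D'$-derivatives of $Y$ at $x$ are $-A(v)y$ and $A(v)^2y-(D'_vA)(v)y$. Hence $d\ell$ and $\nabla^2\ell$ are $O(t)$ at $x$, uniformly in $x$ and $y$. Take $t$ small.
\end{proof}

Given such a bundle, we fix the metric corresponding to $\varepsilon=1/(56B)$. It is uniform, since $B$ is. It provides the following barrier.

\begin{lemma}\label{lem:barrier}
Let $k\in\{1,2\}$ and $c=1/(8B^2)$. For the radial extension $Y$ of a nonzero $y\in V_x$, the function $w_k=|Y|^k\sqrt\varphi$ satisfies
\begin{equation}\label{eq:barrier}
Lw_k\leq\bigl(n-c\tau-c|\partial\varphi|^2\bigr)w_k\qquad\text{at }x .
\end{equation}
\end{lemma}

\begin{proof}
At $x$ we have $L\ell\leq\varepsilon\tau$ and $|\partial\ell|^2\leq\varepsilon\tau$. Using $|p+q|^2\leq3|p|^2+\frac32|q|^2$ and $1\leq\varphi\leq B$, we obtain
\begin{align*}
\frac{Lw_k}{w_k}
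&=kL\ell+\frac{n-\tau}{2\varphi}-\frac{|\partial\varphi|^2}{2\varphi^2}
+\Bigl|k\,\partial\ell+\frac{\partial\varphi}{2\varphi}\Bigr|^2\\
&\leq14\varepsilon\tau+\frac n2-\frac\tau{2B}-\frac{|\partial\varphi|^2}{8B^2}.
\end{align*}
Since $14\varepsilon=1/(4B)$, this gives \eqref{eq:barrier}.
\end{proof}

\begin{proposition}\label{prop:homogeneous}
In case (a) of Theorem \ref{thm:distal}, every solution of \eqref{eq:apriori} satisfies $\|\varphi\|_{C^2}\leq C$.
\end{proposition}

\begin{proof}
Let $V=\Gamma\backslash(X\times\fg)$, where $\Gamma$ acts on $\fg$ by $\Ad$. Its flat connection has distal holonomy. A radial extension $Y$ is locally a constant element of $\fg$, and we use the same letter for the local vector field it generates. Evaluation of these fields is a surjective bundle map $V\to TM$. By compactness, the derivatives at $x$ of any fixed order of the field $Y$ are uniformly bounded when $|y|=1$.

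Let $\Theta$ be the top power of an invariant hyperhermitian form, and write $\Omega_\varphi^n=e^\psi\Theta$. Then $\|\psi\|_{C^2}\leq C$. The flow of $Y$ preserves $\Theta$ and commutes with $\partial\partial_J$. Applying Lemma \ref{lem:midpoint}(ii) to $\chi_t=\exp(tY)^*\Omega_\varphi$, we get
$$
L(Y\varphi)=Y\psi-\tr\mathcal L_Y\Omega,\qquad
L(Y^2\varphi)\geq Y^2\psi-\tr\mathcal L_Y^2\Omega .
$$
Thus, at $x$ and for $|y|=1$,
\begin{equation}\label{eq:differentiated}
|L(Y\varphi)|\leq C\tau,\qquad L(Y^2\varphi)\geq-C\tau .
\end{equation}

We first bound the gradient. Let $m$ be the maximum of $(Y\varphi/w_1)(x)$ over all $x\in M$ and nonzero $y\in V_x$. It is attained at some $(x,y)$ with $|y|=1$. The function $Y\varphi-mw_1$ has a local maximum at $x$, so \eqref{eq:barrier} and \eqref{eq:differentiated} give
$$
-C\tau\leq mw_1\bigl(n-c\tau-c|\partial\varphi|^2\bigr)\qquad\text{at }x .
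$$
Note that $w_1(x)\geq1$. If $m\geq2C/c$, it follows that $\tau+|\partial\varphi|^2\leq2n/c$ at $x$. By \eqref{eq:trace}, $|d\varphi|_g$ is then uniformly bounded at $x$, and so is $m$. In either case $m$ is uniformly bounded. Hence $|d\varphi|_g\leq C$ on $M$.

Next put $U=Y^2\varphi+(Y\varphi)^2$. Let $m$ now be the maximum of $(U/w_2)(x)$, attained at $(x,y)$ with $|y|=1$. To bound $m$ from above, we may assume $m>0$. By \eqref{eq:differentiated} and the gradient bound, at $x$ we have
$$
2|\partial(Y\varphi)|^2-C\tau\leq LU\leq mw_2(n-c\tau).
$$
If $m\geq2C/c$, this yields $\tau\leq2n/c$ and $2|\partial(Y\varphi)|^2\leq nm\sqrt B$. By \eqref{eq:trace}, $|d(Y\varphi)|_g\leq C\sqrt m$ at $x$. Therefore $m\leq U(x)\leq C\sqrt m+C$, and $m$ is uniformly bounded above.

Since $Y^2\varphi=\nabla^2\varphi(Y,Y)+d\varphi(\nabla_YY)$, we conclude that $\nabla^2\varphi\leq Cg$ on $M$. The $g$-trace of $\nabla^2\varphi$ is bounded below because $\Omega_\varphi>0$. Hence $|\nabla^2\varphi|_g\leq C$.
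\end{proof}

\begin{proposition}\label{prop:holonomy}
In case (b) of Theorem \ref{thm:distal}, every solution of \eqref{eq:apriori} satisfies $\|\varphi\|_{C^2}\leq C$.
\end{proposition}

\begin{proof}
Take $(V,D)=(TM,\nabla)$. A distal subgroup of $\operatorname{GL}(n,\HH)$ lies in $\operatorname{SL}(n,\HH)$. So there is a parallel form $\Theta$ with $\Omega_\varphi^n=e^\psi\Theta$, where $\psi$ is real and $\|\psi\|_{C^2}\leq C$. Transport $\Omega_\varphi$ back along the geodesic with initial velocity $v$. Lemma \ref{lem:midpoint}(ii) gives
\begin{equation}\label{eq:covariant}
\tr\nabla_v\Omega_\varphi=d\ps(v),\qquad
\tr\nabla^2_{v,v}\Omega_\varphi\geq\nabla^2\psi(v,v).
\end{equation}

Put $U=g_\varphi(Y,Y)$. Let $m$ be the maximum of $(U/w_2)(x)$, attained at $(x,y)$ with $|y|=1$. Choose a quaternionic $g_\varphi$-orthonormal basis $v_1,\ldots,v_n$ at $x$. The metric $g_\varphi$ is HKT and $Y$ is a radial extension. Hence Lemma \ref{lem:symmetry} and \eqref{eq:covariant} give, at $x$,
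$$
LU=\sum_i(\Delta_{v_i}g_\varphi)(y,y)=\sum_i(\Delta_yg_\varphi)(v_i,v_i)\geq\Delta_y\psi\geq-C\tau .
$$
On the other hand, $LU\leq mw_2(n-c\tau)$. Thus either $m\leq2C/c$, or $\tau(x)\leq2n/c$ and \eqref{eq:trace} bounds $m$. Together with the equation, this proves $g/C\leq g_\varphi\leq Cg$ on $M$. In particular, $\tr_\Omega\partial\partial_J\varphi$ is bounded, and linear $W^{2,p}$ estimates give $|d\varphi|_g\leq C$.

It remains to bound the real Hessian. Let $m$ now be the maximum of $\nabla^2\varphi(y,y)+|d\varphi|_g^2$ over all $g$-unit vectors $y$, attained at $(x,y)$. Put $N=1+|\nabla^2\varphi|_g(x)$, so that $|m|\leq CN$. Commuting derivatives in \eqref{eq:covariant} produces only terms linear in $d\varphi$ and $\nabla^2\varphi$ with bounded coefficients, and in the first identity only $d\varphi$ occurs. Since $L$ is now uniformly elliptic, we obtain at $x$
$$
L\bigl(\nabla^2\varphi(Y,Y)\bigr)\geq-CN,\qquad L|d\varphi|_g^2\geq N^2/C-CN .
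$$
The function $\nabla^2\varphi(Y,Y)+(|d\varphi|_g^2-m)\,g(Y,Y)$ has a local maximum at $x$. When we apply $L$ to it, the terms involving derivatives of $g(Y,Y)$ are $O(N)$. So $0\geq N^2/C-CN$. This bounds $N$ and hence $m$, and we conclude as in Proposition \ref{prop:homogeneous}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distal}]
For $t\in[0,1]$, consider \eqref{eq:ma} with $tF$ in place of $F$. At $t=0$ it has the solution $(0,0)$. By the maximum principle and the Fredholm alternative, the linearization $(u,s)\mapsto Lu-s$ is an isomorphism from $(C^{2,\alpha}/\R)\times\R$ onto $C^{\alpha}$. With elliptic regularity, this shows that the set of $t$ for which a smooth solution exists is open.

Evaluating the equation at the extrema of a solution gives $|b|\leq\sup|F|$. Thus $f=tF+b$ is bounded in every $C^k$ norm. Proposition \ref{prop:homogeneous} or \ref{prop:holonomy} then bounds the normalized solutions in $C^2$, independently of $t$, and $\Omega_\varphi\geq\Omega/C$. The equation $\log\det_\Omega\Omega_\varphi=f$ is concave and uniformly elliptic along these solutions. The Evans--Krylov and Schauder estimates \cite[Chapters 17 and 6]{GT} bound all their derivatives. So the set of $t$ is also closed, and it contains $1$.
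\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Suppose first that $K=\{e\}$ and that $\fg$ is solvable. We show that every weight of $\fg_\C$ takes imaginary values on $\fg$. The ideal $\fn=[\fg_\C,\fg_\C]$ is nilpotent, so every nonzero weight is a sum of weights occurring in $\fn/[\fn,\fn]$. Let $\chi\neq0$ be one of the latter.

Decompose $\fg_\C/[\fn,\fn]$ into generalized root spaces for a Cartan subalgebra. Those of the nonzero roots lie in the abelian ideal $\fn/[\fn,\fn]$. By Lie's theorem, the Cartan subalgebra has a common eigenvector $\sigma$ in the dual of the root space of $\chi$. Extend it by zero on the other summands and pull it back to $\fg_\C$. Then
$$
\sigma([x,y])=\chi(x)\sigma(y)-\chi(y)\sigma(x),\qquad \chi\wedge\sigma\neq0 .
$$
Thus $d\chi=0$ and $d\sigma+\chi\wedge\sigma=0$, and $\pi=(\chi,\sigma)$ is a homomorphism of $\fg_\C$ onto the nonabelian two-dimensional algebra $\mathfrak{aff}(\C)$.

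We claim that $\iota_\zeta^*(\chi\wedge\sigma)$ does not vanish for all $\zeta$. If it did, each $\pi(\fp_\zeta)$ would have dimension at most one. Any two of these subspaces span $\mathfrak{aff}(\C)$, so they would be pairwise distinct lines. All lines in $\mathfrak{aff}(\C)$ other than the derived algebra are conjugate. Hence $\pi(\fp_\zeta)=\pi(\Ad(a)\fp_{\zeta'})$ for some $\zeta\neq\zeta'$ and $a\in\mathbf G$, contrary to Lemma \ref{lem:transverse}.

Being polynomial in $\zeta$, the form $\iota_\zeta^*(\chi\wedge\sigma)$ is therefore nonzero for infinitely many $\zeta$. For each of them, \eqref{eq:pencil} and Lemma \ref{lem:weights} give a weight $\mu$ of $\fp_0$ with $\chi=\mu-\overline\mu$ on $\fp_\zeta$. The same $\mu$ occurs for two distinct values $\zeta,\zeta'$. So $\chi=\mu-\overline\mu$ on $\fp_\zeta+\fp_{\zeta'}=\fg_\C$, and $\chi$ is imaginary on $\fg$.

Now consider the general case. Let $\fr$ be the radical of $\fg$, and put $\mathfrak t=\fk\cap\fr$. By Lemma \ref{lem:levi}, $\fg=\fk+\fr$. The Killing form vanishes on $[\fr,\fr]$, so $\mathfrak t\cap[\fr,\fr]=0$. Choose a subspace $\fr_0\supset[\fr,\fr]$ with $\fr=\mathfrak t\oplus\fr_0$. It is an ideal of $\fr$, hence solvable and unimodular, and $\fg=\fk\oplus\fr_0$. The orbit map from the simply connected group of $\fr_0$ to $X$ is a local diffeomorphism. Pulling back the structure and applying the first case, we find that $\ad x$ has imaginary eigenvalues on $\fr_0$ for all $x\in\fr_0$. Such an $x$ acts trivially on $\fr/\fr_0$ and on $\fg/\fr$, so the same holds on $\fg$. It also holds for $x\in\mathfrak t$, as $K$ is compact.

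On an irreducible subquotient of $\fg_\C$, the radical acts by a scalar character, which we have shown to be imaginary. Since $\fg=\fk+\fr$, the group $G$ acts there through the compact group generated by the image of $K$ and the scalars of modulus one. Hence $G$ has relatively compact image on every irreducible real subquotient of $\fg$, and preserves a Euclidean product on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernel of the action of $G$ on $X$ is compact and meets $\Gamma$ trivially. Dividing by it, we may assume that the action is effective. By Lemma \ref{lem:average}, the hypotheses of Theorem \ref{thm:invariant} are satisfied. So $\Ad(G)$ is distal, and so is its subgroup $\Ad(\Gamma)$. Now apply Theorem \ref{thm:distal}(a) to the given form $\Omega$.
\end{proof}

\section{The balanced representative of a slice}\label{sec:representative}

An HKT metric is \emph{balanced} if its fundamental form for $I$ is coclosed. By \cite{V2}, this holds if and only if the top power of its HKT form is parallel.

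\begin{proof}[Proof of Corollary \ref{cor:balanced}]
There is a parallel form $\Theta=e^F\Omega^n$ on $M$ with $F$ real. This follows from Lemma \ref{lem:average} in the first case and from the proof of Proposition \ref{prop:holonomy} in the second. The balanced elements of $\mathcal S(\Omega)$ are thus given exactly by the solutions of \eqref{eq:ma} for this $F$, and a solution exists.

Let $(\varphi,b)$ and $(\varphi',b')$ be two solutions. Evaluating at the extrema of $\varphi-\varphi'$ gives $b=b'$. The difference $\varphi-\varphi'$ then satisfies a homogeneous linear elliptic equation with no term of order zero, so it is constant. This proves uniqueness.

For $\Omega_\varphi\in\mathcal S(\Omega)$, write $\Omega_\varphi^n=u\,\Theta$. The form $\overline\Theta$ is closed, and
$$
\Omega_\varphi^n-\Omega^n=\partial\Bigl(\partial_J\varphi\wedge\sum_{i=0}^{n-1}\Omega_\varphi^i\wedge\Omega^{n-1-i}\Bigr).
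$$
Hence $\int_Mu\,\Theta\wedge\overline\Theta$ is constant on the slice. The Riemannian volume is a fixed positive multiple of $\int_Mu^2\,\Theta\wedge\overline\Theta$. By the Cauchy--Schwarz inequality, it is smallest exactly when $u$ is constant.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples illustrate the two cases of Theorem \ref{thm:distal}. The third concerns the hypotheses of Theorem \ref{thm:invariant}.

\begin{example}
If $G$ is nilpotent, then $\Ad(G)$ acts trivially on the quotients of the lower central series. So \eqref{eq:ma} is solvable for every hyperhermitian form on every nilmanifold with a left-invariant hypercomplex structure. This removes the restrictions on the dimension and on the symmetry of the data in \cite{GV1}. It includes the nilmanifolds with a nonabelian hypercomplex structure, which have no HKT metric \cite{BDV}.

If $G$ is compact, then $\Ad(G)$ preserves a Euclidean product. So the same conclusion holds on Joyce's manifolds \cite{J}, for instance on $\operatorname{SU}(2k+1)$. On each of them, every positive volume form is, up to a constant factor, the volume form of an element of any given slice $\mathcal S(\Omega)$.
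\end{example}

\begin{example}
Let $N$ be a compact hyperk\"ahler manifold, and let $p:M\to N$ be a principal bundle whose fibre is a torus $\HH^k/\Lambda$. Suppose that it has a connection whose curvature has type $(1,1)$ for both $I$ and $J$. Then $M$ carries a natural hypercomplex structure and an HKT metric \cite{Sw}.

A vector field $Y$ preserves $I$ and $J$ exactly when $\nabla Y$ commutes with them. If $Y$ is a fundamental vertical field, so is $IY$. Thus $\nabla Y$ and $I\nabla Y$ both commute with $J$, which forces $\nabla Y=0$. Similarly, $\nabla dp$ is symmetric and commutes with $I$ and $J$ in each argument, so it vanishes. The vertical bundle is therefore spanned by parallel fields, and the quotient $p^*TN$ has a parallel metric. Theorem \ref{thm:distal}(b) proves the conjecture on $M$.
\end{example}

\begin{example}
Let $G=\HH\ltimes\HH^2$, with multiplication
$$
(x,y_1,y_2)(x',y_1',y_2')=\bigl(x+x',\ y_1+e^{\operatorname{Re}x}y_1',\ y_2+e^{-\operatorname{Re}x}y_2'\bigr).
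$$
This group is unimodular. Its left translations are quaternionic affine maps of $\HH^3$ of determinant one. So $G$ has an invariant hypercomplex structure, and the top power of every invariant hyperhermitian form is parallel. However, $\Ad(G)$ has the eigenvalues $e^{\pm\operatorname{Re}x}$. Thus the HKT hypothesis cannot be dropped from Theorem \ref{thm:invariant}.
\end{example}

\end{document}
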